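\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Wd}{W^{l^\infty}_{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Gaussian area and sharp upper bounds for $l^\infty$-widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avvakumov and Nabutovsky proved that the $l^\infty$-width of a closed manifold $M^n\subset\R^N$ is at most $const\,\sqrt n\,\vol(M^n)^{1/n}$. We replace $const\,\sqrt n$ by $\frac12$, which is the least constant that works in all dimensions. For each $n\ge1000$ we find the exact constant: it equals $2^{-1-1/n}$ in every codimension. For polyhedra of dimension $n\ne2$ the exact constant is $\frac12$, and it suffices to control the volume in each cube separately. We also bound the width by the $l^\infty$-Hausdorff measure with a constant of order $\sqrt n\,(1+\log\frac Nn)$.

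In the proofs we identify every cube with the Gaussian space, decrease the Gaussian area in all cubes simultaneously, and use obstruction theory to assemble the resulting deformations into one map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results: sharp width-volume inequalities}

Manifolds are assumed to be $C^1$-smooth. A polyhedron $X^n\subset\R^N$ is an embedded finite $n$-dimensional simplicial complex with $C^1$-embedded simplices, for example a compact submanifold with boundary. We write $\vol$ for the Euclidean $n$-volume.

\begin{definition*}
The $l^\infty$-width $\Wd(X^n)$ is the infimum of those $r$ for which there is a continuous map $\phi$ from $X^n$ to a polyhedron $K^{n-1}\subset\R^N$ with $\|\phi(x)-x\|_{l^\infty}\le r$ for all $x$.
\end{definition*}

\begin{theorem}\label{closed}
Let $M^n\subset\R^N$ be a closed manifold.

\noindent (1) For every $n$ we have $\Wd(M^n)\le\frac12\vol(M^n)^{\frac1n}$.

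\noindent (2) If $n\ge1000$, then
$$\Wd(M^n)\le\frac12\Big(\frac{\vol(M^n)}2\Big)^{\frac1n}.$$
\end{theorem}

\begin{theorem}\label{local}
Let $X^n\subset\R^N$ be a polyhedron, $n\ne2$, and let $Q=\prod_i(-\frac{a_i}2,\frac{a_i}2)$, where $0<a_1\le\dots\le a_N$. Assume that
$$\vol(X^n\cap(c+Q))<a_1\cdots a_n\quad\text{for all }c\in\R^N.$$
Then for every $\epsilon>0$ there is a continuous map $\phi$ from $X^n$ to an $(n-1)$-dimensional polyhedron with $\phi(x)-x\in(1+\epsilon)Q$ for all $x$.

In particular, $\Wd(X^n)\le\frac12\vol(X^n)^{\frac1n}$ for every polyhedron of dimension $n\neq2$.
\end{theorem}

The width of the coordinate cube $[0,a]^n\subset\R^N$ is $a/2$. Indeed, if $\phi$ moves points by less than $a/2$, then the projection of its image to $\R^n$ contains an open set, by a degree argument. So the constant in Theorem \ref{local} is optimal for each $n$ and $N$. Taking $a$ large, we see that its hypothesis cannot even be made non-strict.

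The boundary of the $\epsilon$-neighborhood of $[0,1]^n$ in $\R^{n+1}$ has volume $2+O(\epsilon)$ and contains a unit $n$-cube. Hence Theorem \ref{closed}(2) is optimal for each $n\ge1000$ and each $N>n$, and $\frac12$ is the best constant independent of $n$.

Two questions are left open. We do not prove Theorem \ref{closed}(2) for $2\le n<1000$; in this range the optimal constant is determined only up to the factor $2^{1/n}$. For $2$-dimensional polyhedra other than closed surfaces we obtain only $W_1^{l^\infty}\le\sqrt{\vol/2}$.

\subsection{Width and volume.}
Bounds for widths in terms of volume go back to Gromov [G]. For Riemannian manifolds such a bound was proved by Guth [Gu]. Papasoglu [P] found a short proof, and Nabutovsky [N] obtained a constant linear in $n$. The work closest to ours is [AN]. There Avvakumov and Nabutovsky use periodic foams to show that
$$\Wd(M^n)\le\tfrac{2\pi}{\sqrt e}(1+o(1))\sqrt n\,\vol(M^n)^{\frac1n},$$
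and they leave the optimal order of the constant open. For hypersurfaces they obtain the constant $3^{1/n}$, together with a local statement about the cubes of one lattice.

\subsection{Systolic radii.}
Theorem 1.6 of [AN] says that an essential closed manifold $M^n\subset\R^N$ has a non-contractible loop in an $l^\infty$-ball of any prescribed radius greater than $\Wd(M^n)$. Thus Conjecture 1.7 of [AN] holds with the constant $\frac12$:

\begin{corollary}
If a closed manifold $M^n\subset\R^N$ is essential and $a>\vol(M^n)^{1/n}$, then some translate of $[0,a]^N$ contains a loop that is not contractible in $M^n$.
\end{corollary}

\subsection{Estimates in terms of the $l^\infty$-Hausdorff measure.}
Let $H_n$ be the Hausdorff measure of the $l^\infty$-metric. It is normalized so that the unit ball of each $n$-dimensional subspace has measure $\omega_n$, the volume of the Euclidean unit $n$-ball. Problem 1 of [AN] asks whether $\Wd\le const\,\sqrt n\,H_n^{1/n}$. The estimates of [AN] miss this by a factor $\sqrt{N/n}$ or $n$. We reduce the first factor to a logarithm. In particular, the answer is positive when $N/n$ is bounded.

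\begin{theorem}\label{haus}
For every polyhedron $X^n\subset\R^N$ with $n\ge3$,
$$\Wd(X^n)\le\Big(\frac32+\frac13\log\frac Nn\Big)\sqrt n\,H_n(X^n)^{\frac1n}.$$
\end{theorem}

\subsection{Ideas of the proofs.}
Suppose that $X^n$ has volume less than $1$ in each unit cube $c+Q$. Identify the cube with $\R^N$ so that the uniform measure becomes Gaussian. Then $X\cap(c+Q)$ becomes a surface of Gaussian area less than $1$. This change of variables is the one used by Klartag [K] for the waist of the cube; see also [AHK].

By Huisken's monotonicity formula [H], Gaussian area has no critical values in $(0,1)$. So we can pull all these surfaces tight, continuously in $c$, as in min-max theory. Afterwards they can be made $(n-1)$-dimensional near the origin. The pairs $(c,x)$ for which $x$ lands at the origin then form a multivalued map of degree one from $X$ to an $(n-1)$-dimensional set of centers $c$. For $n\ge3$ obstruction theory makes it single-valued. (A related passage to low-dimensional approximations in a stable range appears in [HOST].)

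To gain the factor $2$ for closed manifolds, we run the same argument for a cone over $M$ in a Gaussian half-space. The surface case is treated separately, by projecting to coordinate planes. Such projections are used for Michael--Simon inequalities in [DP], following Almgren, and in [FT].

\section{Sets of small volume}

We write $\HH^m$ for the Euclidean Hausdorff measure. For an $m$-plane $P\subset\R^d$ and a vector field $V$, let $\dv_PV$ be the trace of $DV$ on $P$. Let $J_E(P)$ be the Jacobian on $P$ of the orthogonal projection $\pr_E$ to an $m$-plane $E$. Constants $C$ depend only on the dimensions.

We use three classical facts about a compact set $S$ in a Euclidean space (see [HW]).
\begin{itemize}
\item If $\HH^m(S)=0$, then $\dim S\le m-1$.
\item If $S$ has a continuous map to $\R^N$ with fibers of dimension $\le l$, then $\dim S\le N+l$.
\item For each $\delta>0$ there is a continuous map, moving points by less than $\delta$, from $S$ to a rectilinear polyhedron of dimension $\le\dim S$ lying in the $\delta$-neighborhood of $S$.
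\end{itemize}

\subsection{Contracting by gradients of convex functions.}
The first lemma combines the transport proof of the isoperimetric inequality, in the form used by Serre [Se], with the regularization of Lasry and Lions [LL].

\begin{lemma}\label{convex}
Let $Y\subset\R^d$ be compact, let $L>0$, and let $\Omega$ be a convex body in an $m$-dimensional subspace $E$ with $\HH^m(\pr_EY)<\HH^m(\Omega)$. Then there is a smooth function $U$ on $\R^d$ with $\nabla U\in\Omega$, $0\le\nabla^2U\le L$, and
\begin{equation}\label{div}
\dv_P\nabla U\ge\min\{mJ_E(P)^{2/m},\ LJ_E(P)^2\}
\end{equation}
on $Y$ for all $m$-planes $P$.
\end{lemma}

\begin{proof}
Choose a non-empty bounded open set $O\subset E$ containing $\pr_EY$ with $\HH^m(O)\le\HH^m(\Omega)$. By the theorems of Brenier and McCann ([V], Theorems 2.12 and 4.8), there is a convex function $v$ with $\nabla v\in\Omega$ and $\det\nabla^2v=\HH^m(\Omega)/\HH^m(O)\ge1$ almost everywhere in $O$. Here $\nabla^2v$ is the Alexandrov Hessian.

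Replace $v$ by the supremum of its affine minorants with slopes in $\Omega$. This does not change $v$ on $O$, and now $v(y')-v(y)\le\max_{\xi\in\Omega}\langle\xi,y'-y\rangle$ on all of $E$. Put
$$v^+(y)=\sup_w\big(v(y+w)-\tfrac L2|w|^2\big),\qquad u(y)=\inf_w\big(v^+(y+w)+\tfrac L2|w|^2\big).$$
Both functions are convex and satisfy the same bound on increments. Expanding the squares shows that $\Gamma=\frac L2|y|^2-u$ is the double Legendre transform, that is, the convex envelope, of the superlinear function $\frac L2|y|^2-v$. Hence $u\ge v$, $u\in C^{1,1}$, $\nabla u\in\Omega$ and $0\le\nabla^2u\le L$.

At almost every point of $O$ where $u=v$ we have $\nabla^2u\ge\nabla^2v$, so $\det\nabla^2u\ge1$. A point where $u>v$ is interior to a segment on which $\Gamma$ is affine. At almost every such point $L$ is an eigenvalue of $\nabla^2u$.

The operator $A=\pr_E\pr_P|_E$ has eigenvalues in $[0,1]$ and determinant $J_E(P)^2$, so its least eigenvalue is at least $J_E(P)^2$. In both cases $\operatorname{tr}(A\nabla^2u)$ is therefore at least the right-hand side of \eqref{div}. This inequality is linear in $u$, so it holds on $\pr_EY$ after a fine mollification. Let $U$ be the mollified function composed with $\pr_E$.
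\end{proof}

\begin{lemma}\label{crude}
Let $Y\subset\R^d$ be compact with $\HH^m(Y)\le v$, where $v>0$, and let $b=\binom dm^{-1}$. There is a smooth $U$ with $|\nabla U|\le Cv^{1/m}$, $0\le\nabla^2U\le1$, and $\dv_P\nabla U\ge b$ on $Y$ for all $m$-planes $P$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{convex} to each coordinate $m$-plane $E$, with $L=1$ and $\Omega$ the centered ball of volume $2v$. Take the average of these functions and use $\sum_EJ_E(P)^2=1$.
\end{proof}

\begin{lemma}\label{collapse}
Let $Z$ be a finite $m$-dimensional complex and $\CC$ a closed cube. Let $h:\CC\times Z\to\R^d$ be continuous, with each $h_c=h(c,\cdot)$ Lipschitz and $\HH^m(h_c(Z))\le v$. Then there is a continuous $h'$ with $|h'-h|\le Cv^{1/m}$ and $\HH^m(h'_c(Z))=0$ for all $c$.
\end{lemma}

\begin{proof}
The function given by Lemma \ref{crude} for $h_c(Z)$ satisfies $\dv_P\nabla U>b/2$ on $h_{c'}(Z)$ for all $c'$ near $c$. A partition of unity gives a continuous family $U_c$ with this property and with the other bounds of that lemma. The map $id-\nabla U_c$ is $1$-Lipschitz. Since $(1-\nabla^2U_c)^2\le1-\nabla^2U_c$, its Jacobian on $P$ is at most $\exp(-\frac12\dv_P\nabla U_c)$. So composing with it replaces $v$ by $e^{-b/4}v$ and moves points by at most $Cv^{1/m}$.

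Iterate this step. The maps converge uniformly to some $h'$. Each set $h'_c(Z)$ is a $1$-Lipschitz image of every earlier set in the iteration, so it has measure zero.
\end{proof}

\subsection{From families of small maps to width.}
From now on $Q$ is an open coordinate box centered at the origin, and $\CC$ is a closed cube containing $X+\overline Q$ in its interior. We say that $X^n$ is \emph{$Q$-thin} if the conclusion of Theorem \ref{local} holds for $X$ and $Q$. For $k\in\{0,1\}$ put
$$R=\CC\times[0,1]^k,\qquad G=\{(c,s,x)\in R\times X:\ x-c\in Q,\ s\in(0,1)^k\}.$$
The variable $s$ is absent if $k=0$. The set $G$ is open and disjoint from $\partial R\times X$.

\begin{lemma}\label{top}
Let $n\ge3$. There is $v_0=v_0(n,N)>0$ with the following property. Let $h:R\times X\to S^{N+k}\subset\R^{N+k+1}$ be continuous and equal to the north pole outside $G$. Assume that $h(\cdot,x):R/\partial R\to S^{N+k}$ has degree $1$ for all $x$. Assume also that for each $c$ the map $h_c$ on $[0,1]^k\times X$ is Lipschitz, and its image has $\HH^{n+k}$-measure at most $v_0$. Then $X$ is $Q$-thin.
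\end{lemma}

\begin{proof}
\emph{Step 1: a multivalued map.} Fix $0<\delta<\frac14$. If $v_0$ is small, Lemma \ref{collapse} gives $h'$ with $|h'-h|<\frac14$ such that the image of each $h'_c$ has dimension at most $n+k-1$. So the compact set of all pairs $(c,h'(c,s,x))$ has dimension at most $N+n+k-1$. Move it by less than $\delta$ into a nearby rectilinear polyhedron $L$ of at most this dimension. We get a map
$$(c'',h''):R\times X\to L\subset\R^N\times(\R^{N+k+1}\setminus0),\qquad |c''-c|<\delta,\quad|h''-h|<\tfrac12.$$
Apply Sard's theorem to the radial projections of the open simplices of $L$ to $S^{N+k}$. It gives a ray $\ell$ from the origin through the southern hemisphere such that the polyhedron $L\cap(\R^N\times\ell)$ has dimension at most $n-1$.

Take a cubical grid of mesh $\delta$ in $\R^N$, with $(n-1)$-skeleton $K$. After a generic translation, the $(N-n)$-skeleton $K^*$ of the dual grid misses the projection of $L\cap(\R^N\times\ell)$ to $\R^N$. Then $O=G\cap\{c''\notin K^*\}$ is an open neighborhood of the compact set $\{h''\in\ell\}$. Compose $c''$ with the usual retraction $\R^N\setminus K^*\to K$, which preserves the closed grid cubes. This gives
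$$\beta:O\to K,\qquad\beta(c,s,x)\in x+Q+[-2\delta,2\delta]^N.$$

\emph{Step 2: a chain map.} Triangulate $X$ with mesh less than $\delta$. For a simplex $\sigma$, let $K_\sigma$ be the part of $K$ in the smallest box made of grid cubes that contains $\sigma+Q+[-2\delta,2\delta]^N$. These sets increase with $\sigma$. Each of them is the $(n-1)$-skeleton of a contractible complex, hence is $(n-2)$-connected.

Take a triangulation of $R\times X$ in which all $R\times\sigma$ are subcomplexes, and order the vertices of both triangulations. Approximate $h''$ by a generic simplexwise linear map. This map misses the origin, so the intersection number with $\ell$ is an integral simplicial $(N+k)$-cocycle $\omega$. If the triangulation is fine and the approximation is close, every closed simplex with a face on which $\omega\ne0$ lies in $O$. Define
$$\zeta(\sigma)=\beta_\#\big((R\times\sigma)\frown\omega\big).$$
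This is a singular chain in $K_\sigma$ of the same dimension as $\sigma$. As $\omega$ is closed and vanishes on $\partial R\times X$, we have $\partial\zeta=\zeta\partial$. With a suitable coorientation of $\ell$, the degree assumption says that the coefficients of $\zeta(x)$ sum to $1$ for every vertex $x$.

\emph{Step 3: a single-valued map.} The connectivity of the $K_\sigma$ allows us to define $\phi$ on the $(n-1)$-skeleton of $X$ with $\phi(\sigma)\subset K_\sigma$. For the same reason, for $\dim\sigma\le n-2$ we can choose inductively chains $T\sigma$ in $K_\sigma$ with
\begin{equation}\label{homot}
\partial T\sigma=\phi_\#\sigma-\zeta\sigma-T\partial\sigma.
\end{equation}
Since $n\ge3$, the Hurewicz map $\pi_{n-1}(K_\sigma)\to H_{n-1}(K_\sigma)$ is an isomorphism.

If $\dim\sigma=n-1$, the right-hand side of \eqref{homot} is a cycle in $K_\sigma$. We make it null-homologous by adding a sphere to $\phi$ in the interior of $\sigma$. So \eqref{homot} can be arranged in this dimension too. If $\dim\sigma=n$, then $\phi_\#\partial\sigma=\partial(\zeta\sigma+T\partial\sigma)$ in $K_\sigma$. Hence $\phi|_{\partial\sigma}$ is null-homotopic in $K_\sigma$, and $\phi$ extends over $\sigma$.

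The resulting map $\phi:X\to K$ satisfies $\phi(x)-x\in\overline Q+[-4\delta,4\delta]^N$, and $\delta$ was arbitrary.
\end{proof}

\section{Gaussian area}

\subsection{Almost critical sequences.}
By a \emph{surface} in this section we mean a proper locally Lipschitz map $f$ from an open subset of a finite $m$-dimensional complex to $\R^d$. Let $\mu_f$ be its varifold. This is the measure on pairs $(z,P)$ obtained by pushing forward the volume element of $f$ by the point and the tangent plane. We use the same letter for its projection to $\R^d$. Put
$$\gamma(z)=e^{-\pi|z|^2},\qquad F(f)=\int\gamma\,d\mu_f.$$
A smooth field $V$ is \emph{admissible} if $\|DV\|\le1$ and $(1+|z|)|V(z)|\le1$. For such $V$ and $|t|\le\frac12$ the map $id+tV$ is a diffeomorphism, and
\begin{equation}\label{taylor}
F((id+tV)\circ f)\le F(f)+t\,\delta F(f;V)+Ct^2F(f),
\end{equation}
where $\delta F(f;V)=\int(\dv_PV-2\pi\langle z,V\rangle)\gamma\,d\mu_f$.

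When a coordinate $z_0$ is distinguished, we call $\{z_0=0\}$ the \emph{wall}. Let $g$ be a surface in $\{z_0\ge0\}$ that defines a locally finite mod $2$ cycle in $\R^d$. The disjoint union of $g$ and its reflection in the wall is called a \emph{doubled cycle}.

\begin{lemma}\label{PS}
Let $f_j$ be surfaces such that $F(f_j)\to F_\infty\in(0,\infty)$ and $\delta F(f_j;V)\to0$ uniformly over admissible $V$. Then $F_\infty\ge1$. If the $f_j$ are doubled cycles, then $F_\infty\ge2$.
\end{lemma}

We use the following results of Allard ([A]; [Si], Chapter 8). An $m$-varifold $\mu$ with locally bounded generalized mean curvature has a finite upper semicontinuous density $\theta(p)=\lim_{r\to0}\mu(B_r(p))/\omega_mr^m$ at every point. If $\theta>0$ almost everywhere, then $\mu$ is rectifiable. If $\theta\ge1$ almost everywhere, then its tangent cones are stationary rectifiable cones with the same property.

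\begin{proof}
\emph{Step 1: the limit.} Pass to a subsequence so that $\mu_j=\mu_{f_j}$ converges weakly to a varifold $\mu$. Let $\chi$ be a cutoff function equal to $0$ on $B_1$ and to $1$ outside $B_2$. Testing with a fixed multiple of $\chi(z/r)z/|z|^2$, $r\ge1$, gives $\limsup\int_{|z|\ge2r}\gamma\,d\mu_j\le CF_\infty r^{-2}$. Thus $\int\gamma\,d\mu=F_\infty$.

Testing with multiples of $W/\gamma$ gives
\begin{equation}\label{stat}
\int\big(\dv_PW-2\pi\langle z^\perp,W\rangle\big)\,d\mu_j\longrightarrow0,
\end{equation}
uniformly over smooth $W$ supported in a fixed ball with $\|DW\|\le1$. Here $\perp$ denotes the component normal to $P$. The same integral therefore vanishes for $\mu$, and $\mu$ has locally bounded generalized mean curvature.

\emph{Step 2: the density is positive.} For $\mu$-almost every $p$ there are arbitrarily small $r$ with $0<\mu(B_{3r}(p))\le3^{d+1}\mu(B_r(p))$. Indeed, at other points $\mu(B_r(p))=O(r^{d+1})$, and such points form a null set. Fix such $p$ and $r$, and put $v=2\mu(B_{3r}(p))$.

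For large $j$, the part of the image of $f_j$ in $\overline B_{2r}(p)$ is compact and has measure at most $v$. Let $U_j$ be given by Lemma \ref{crude} for this set. Let $\chi$ be a cutoff function supported in $B_{2r}(p)$ and equal to $1$ on $B_r(p)$, with $|\nabla\chi|\le2/r$. For small $r$, applying \eqref{stat} to $\chi\nabla U_j$ yields
$$b\,\mu(B_r(p))\le Cv^{1/m}r^{-1}\mu(B_{3r}(p)).$$
So $v\ge r^m/C$ and $\theta(p)>0$. Hence $\mu$ is rectifiable.

\emph{Step 3: the density is at least one.} Let $\nu$ be a tangent cone of $\mu$, or an iterated tangent cone. Under rescaling the second term in \eqref{stat} disappears. By a diagonal argument, $\nu$ is the limit of the varifolds $\nu_j$ of translated and dilated members $\tilde f_j$ of our sequence, and
\begin{equation}\label{stat2}
\int\dv_PW\,d\nu_j\longrightarrow0
\end{equation}
with the same uniformity as in \eqref{stat}.

Suppose that $\nu$ is a plane $E$ with multiplicity $\theta_0>0$. Fix $r>0$, and let $Y_j$ be the part of the image of $\tilde f_j$ in $\overline B_r$. We claim that
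\begin{equation}\label{proj}
\liminf\HH^m(\pr_EY_j)\ge\omega_mr^m.
\end{equation}
Otherwise, along a subsequence, Lemma \ref{convex} applies with $L=m$ and $\Omega$ a centered ball of a fixed radius $r'<r$. It gives $U_j$ with $|\nabla U_j|\le r'$ and $\dv_P\nabla U_j\ge mJ_E(P)^2$ on $Y_j$. Apply \eqref{stat2} to $\chi\nabla U_j$, where $\chi\ge0$ is a decreasing radial function supported in $B_r$. In the limit we obtain $m\int_E\chi\le r'\int_E|\nabla\chi|$. Letting $\chi$ tend to the indicator function of $B_r$ gives $r\le r'$, a contradiction.

By \eqref{proj}, $\theta_0\ge1$. Since $\mu$ is rectifiable, it follows that $\theta\ge1$ almost everywhere.

\emph{Step 4: the density is at most $F_\infty$.} This is Huisken's computation. Fix $p$. For $0\le a<1$ put $\sigma=1-a^2$ and
$$\gamma_a(z)=\sigma^{-m/2}e^{-\pi|z-ap|^2/\sigma}=\gamma(z)\,\sigma^{-m/2}e^{\pi|p|^2-\pi|az-p|^2/\sigma}.$$
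For $W=\gamma_a\cdot(az-p)/\sigma$, direct differentiation gives
$$\partial_a\gamma_a=\dv_PW-2\pi\langle z^\perp,W\rangle-\frac{2\pi a}{\sigma^2}\,|(az-p)^\perp|^2\,\gamma_a.$$
For $a>0$ the ratio $\gamma_a/\gamma$ decays rapidly. So the identity of Step 1 extends to this $W$, and we may differentiate under the integral. Hence $\int\gamma_a\,d\mu$ is non-increasing in $a$. As $a\to0$ it tends to $F_\infty$, by dominated convergence. As $a\to1$ we have $|ap-p|=o(\sqrt\sigma)$, so its limit is at least $\theta(p)$, by Fatou's lemma applied to the masses of balls centered at $ap$.

Thus $\theta(p)\le F_\infty$ for all $p$. This proves that $F_\infty\ge1$.

\emph{Step 5: doubled cycles.} Suppose that the $f_j$ are doubled cycles and $F_\infty<2$. Then $\mu$ is symmetric in the wall and $\theta<2$ everywhere. The support of $\mu$ meets the wall. Otherwise its upper half $\mu^+\ne0$ would be critical by itself, and testing with cutoffs of $V=e_0$ would give $\int z_0\gamma\,d\mu^+=0$.

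Consider the iterated tangent cones of $\mu$, always taken at points of the support that lie on the wall. They are non-zero and symmetric, and have density less than $2$. They are limits of doubled cycles satisfying \eqref{stat2}. Choose such a cone $\nu$ that is invariant under translations by a subspace $A$ of the wall of the largest possible dimension. Its support meets the wall only in $A$, since blowing up at any other common point would enlarge $A$.

Suppose that $\dim A\le m-2$. The upper half $\nu^+\ne0$ is stationary away from $A$. The $\epsilon$-neighborhood of $A$ has locally mass $O(\epsilon^2)$, so $\nu^+$ is stationary everywhere. Testing with $\chi(|z|)e_0$ gives $\int\chi'(|z|)z_0|z|^{-1}d\nu^+=0$ for a decreasing cutoff function $\chi$. This is impossible.

If $\dim A=m-1$, then $\nu$ consists of half-planes bounded by $A$, in mirror pairs. Their multiplicities are at least $1$ and sum to less than $4$. So there is one pair, and by stationarity it forms a plane $E$ perpendicular to the wall. If $\dim A=m$, then $\nu$ is supported on $E=A$. In both cases $\nu$ is a plane with multiplicity $\theta_0<2$. We will find $r$ and a subsequence for which
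\begin{equation}\label{half}
\HH^m(\pr_EY_j)\le\tfrac12\nu_j(\overline B_r)+o(1).
\end{equation}
This contradicts \eqref{proj}.

If $E$ lies in the wall, \eqref{half} holds because the two halves of $\tilde f_j$ have the same projection.

If $E$ is perpendicular to the wall, we use a parity argument as in [W]. Let $T_j$ be the mod $2$ cycle given by the upper half of $\tilde f_j$. By the compactness theorem for flat chains mod $2$ ([F], 4.2.26), a subsequence converges locally to a cycle supported in a half of $E$. By the constancy theorem this cycle is zero. By slicing, for some $r$ and a further subsequence, the restrictions of $T_j$ to $\overline B_r$ tend to zero in the flat norm. Their projections to $E$ are top-dimensional, so they tend to zero in mass. Thus, outside a set of measure $o(1)$, every point of $E$ has an even number of preimages in the part of the upper half that lies in $\overline B_r$. The same holds for the lower half. The area formula now gives \eqref{half}.
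\end{proof}

\subsection{Decreasing the Gaussian area in a family.}
We consider two settings.
\begin{itemize}
\item[(A)] $k=0$, $X^n$ is a polyhedron, and $H=\R^N$.
\item[(B)] $k=1$, $X^n$ is a closed manifold, and $H=\{z_0>0\}\subset\R^{N+1}$.
\end{itemize}
Let $\Phi:\R^N\times[0,1]^k\to\overline H\cup\{\infty\}$ be continuous. Define $f_c(s,x)=\Phi(x-c,s)$ on $Z=[0,1]^k\times X$. We require the following.
\begin{itemize}
\item[(i)] $\Phi^{-1}(H)=Q\times(0,1)^k$, and $\Phi$ maps this set homeomorphically onto $H$. In setting (B), $\Phi$ is constant for $s=0$ and finite exactly for $s<1$.
\item[(ii)] Each $f_c$ is locally Lipschitz where it is finite. The densities $\gamma(f_c)Jf_c$, set equal to $0$ where $f_c=\infty$, are uniformly bounded.
\item[(iii)] If $c_j\to c$, then at almost every point of $Z$ either $f_c$ is finite and $df_{c_j}\to df_c$, or $f_c=\infty$ and the densities of $f_{c_j}$ tend to $0$.
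\end{itemize}
Each $f_c$, restricted to the set where it is finite, is a surface of dimension $m=n+k$. In setting (B) it is a mod $2$ cycle, being a cone over a closed manifold.

\begin{proposition}\label{crit}
If $n\ge3$ and $F(f_c)<1$ for all $c\in\CC$, then $X$ is $Q$-thin.
\end{proposition}

\begin{proof}
In setting (B) we use only fields that commute with the reflection in the wall. For them $id+tV$ preserves $H$ and the wall. By (ii), (iii) and dominated convergence, $F(f_c)$ and $\delta F(f_c;V)$ are continuous in $c$. Choose $0<\epsilon<\frac13$ so small that $\max_cF(f_c)\le1-\epsilon$.

There is $\eta>0$ such that every surface $f$ with $\epsilon\le F(f)\le1-\epsilon$ has an admissible field with $\delta F(f;V)<-\eta$. In setting (A) this follows from Lemma \ref{PS}. In setting (B) we claim it only for mod $2$ cycles in $\overline H$, and apply Lemma \ref{PS} to their doubles. This is legitimate because the variation of the double along $V$ is twice the variation of $f$ along the symmetrization of $V$.

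Cover $\CC$ by the open set $\{F(f_c)<\epsilon\}$, to which we assign the zero field, and by finitely many open sets $\{\delta F(f_c;V_i)<-\eta\}$. A partition of unity gives admissible fields $V_c$ with $\delta F(f_c;V_c)\le0$ for all $c$, and $\delta F(f_c;V_c)\le-\eta$ when $F(f_c)\ge\epsilon$.

Fix $0<t\le\frac12$ with $Ct\le\eta/2$ and $Ct^2\le\epsilon$, where $C$ is the constant in \eqref{taylor}. Replace $f_c$ by $(id+tV_c)\circ f_c$. Conditions (ii) and (iii) persist, and the new maximum of $F$ is at most
$$\max\{\max_cF(f_c)-t\eta/2,\ 2\epsilon\}.$$
After finitely many such steps, $F(f_c)\le2\epsilon$ for all $c$.

Let $\kappa:\overline H\cup\{\infty\}\to S^{N+k}$ be a fixed Lipschitz map that wraps a ball compactly contained in $H$ once around the sphere and sends everything else to the north pole. Put $h_c=\kappa\circ f_c$. Then $h$ equals the north pole outside $G$. For the initial family it has degree $1$ for every $x$, by (i), if $\kappa$ is suitably oriented. The homotopies $id+t'V_c$, $0\le t'\le t$, show that the same holds for the final family. The image of $h_c$ has measure at most $C\epsilon$. For small $\epsilon$, Lemma \ref{top} applies.
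\end{proof}

\section{Proofs of Theorems \ref{local} and \ref{haus}}

Let $\Psi(y)=(\psi_1(y_1),\dots,\psi_N(y_N))$ be a diffeomorphism $Q\to\R^N$ such that the functions $\psi_i'e^{-\pi\psi_i^2}$ are bounded. Extend it by $\infty$ outside $Q$, and take $\Phi=\Psi$ in setting (A). If $\xi=\sum_I\xi_Ie_I$ is a unit tangent $n$-vector of $X$ at $x$, the squared density of $f_c$ at $x$ is
\begin{equation}\label{dens}
\sum_I\xi_I^2\prod_{i\in I}\big(\psi_i'e^{-\pi\psi_i^2}\big)^2\prod_{i\notin I}e^{-2\pi\psi_i^2},
\end{equation}
evaluated at $y=x-c$. Conditions (i) and (ii) are clear. At almost every point of $X$ lying in a given hyperplane $\{x_i=const\}$ we have $\xi_I=0$ for all $I\ni i$. So for almost every $x$ with $x-c\in\partial Q$ the expression \eqref{dens} tends to $0$ as $c_j\to c$. This gives (iii).

\subsection{Proof of Theorem \ref{local}.}
Let $\psi:(-1,1)\to\R$ be the inverse of $z\mapsto\int_{-z}^ze^{-\pi t^2}dt$, and put $\psi_i(y)=\psi(2y/a_i)$. Then $\psi_i'e^{-\pi\psi_i^2}=1/a_i$. By \eqref{dens},
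$$F(f_c)\le\frac{\vol(X\cap(c+Q))}{a_1\cdots a_n}<1.$$
For $n\ge3$ the theorem follows from Proposition \ref{crit}.

For $n=1$ it suffices to show that each component of $X$ lies in a translate of $\overline Q$. Otherwise $X$ contains an arc whose ends differ by more than $a_i$ in some coordinate $x_i$. Let $c$ be a point of the arc where $x_i$ equals the mean of its values at the ends. Both parts of the arc starting at $c$ leave $c+Q$. So the length inside $c+Q$ is at least $a_1$, a contradiction.

The last assertion follows by taking all $a_i$ equal and slightly larger than $\vol(X)^{1/n}$. \qed

\subsection{Proof of Theorem \ref{haus}.}
Put $\delta=n/N$. This time let every $\psi_i:(-r,r)\to\R$ be the increasing solution of
$$1+\psi_i'^2=(1+\delta)e^{2\pi\psi_i^2},\qquad\psi_i(0)=0.$$
Splitting the integral below at $u=\sqrt2$, we obtain
$$\sqrt{2\pi}\,r=\int_0^\infty\frac{du}{\sqrt{(1+\delta)e^{u^2}-1}}\le\int_0^\infty\frac{du}{\sqrt{\delta+u^2+u^4/2}}\le\log\frac{\sqrt2+\sqrt3}{\sqrt\delta}+1.$$
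As $\sqrt{e/2\pi}<\frac23$, this gives $\sqrt e\,r\le\frac32+\frac13\log\frac Nn$.

Give $T_xX$ the Euclidean structure whose unit ball is the John ellipsoid of $T_xX\cap[-1,1]^N$. By Ball's volume ratio theorem [B], this section has volume at most $2^n$ in that structure. So the corresponding volume element is at most $2^n\omega_n^{-1}dH_n\le n^{n/2}dH_n$.

The functionals $dx_i$ have norm at most $1$ in this structure. Thus, in an orthonormal basis, $df_c$ is an $N\times n$ matrix $A$ whose $i$th row has length at most $\psi_i'$. By Hadamard's inequality,
$$\det A^TA\le\det(1+AA^T)\le\prod_i(1+\psi_i'^2)=(1+\delta)^N\gamma(f_c)^{-2}\le e^n\gamma(f_c)^{-2}.$$
Hence $F(f_c)\le(en)^{n/2}H_n(X)$. If the right-hand side is less than $1$, Proposition \ref{crit} gives $\Wd(X)\le r$. The theorem follows by rescaling. \qed

\section{Proof of Theorem \ref{closed}}

For $n\ne2$, part (1) is contained in Theorem \ref{local}. It remains to prove part (2) and to treat surfaces.

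\subsection{A cone of small Gaussian area: proof of part (2).}
Let $Q=(-1,1)^N$. After rescaling, we have to show that $M$ is $Q$-thin if $\vol(M)<2^{n+1}$.

\subsubsection{A weighted norm.}
Let $\psi$ be as in Section 4.1, let $\Psi$ apply $\psi$ to each coordinate, and put $\Lambda=e^{-2\pi\psi^2}$. As in \eqref{dens}, the Gaussian area of the image under $\Psi$ of an $l$-vector $\xi$ at a point $y$ is $2^{-l}\|\xi\|_y$, where
$$\|\xi\|_y^2=\sum_I\xi_I^2\prod_{i\notin I}\Lambda(y_i).$$
The function $\Lambda$ is even and decreases on $[0,1)$. The Gaussian measure of the square $[-z,z]^2$ is at most that of the centered disc of the same area. This means that $y^2\le1-e^{-4\psi(y)^2}$. Therefore
\begin{equation}\label{Lam}
\Lambda(y)\le(1-y^2)^{\pi/2}\le\min\{1-y^2,\ 3(1-|y|)^{3/2}\}.
\end{equation}

\begin{lemma}\label{wedge}
For every $l$-vector $\xi$ we have $\|\xi\|_y^2+\frac1{l+1}\|y\wedge\xi\|_y^2\le|\xi|^2$.
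\end{lemma}

\begin{proof}
Each coordinate of $y\wedge\xi$ is a sum of $l+1$ terms $\pm y_i\xi_I$. Write $\Lambda_i=\Lambda(y_i)$. By the Cauchy--Schwarz inequality and \eqref{Lam}, the left-hand side is at most
$$\sum_I\xi_I^2\Big(\prod_{j\notin I}\Lambda_j+\sum_{i\notin I}(1-\Lambda_i)\prod_{j\notin I,\,j\ne i}\Lambda_j\Big).$$
The bracket is a part of the expansion of $\prod_{j\notin I}(\Lambda_j+(1-\Lambda_j))=1$.
\end{proof}

\subsubsection{The cone.}
For $x\in\overline Q$ put $r=\|x\|_{l^\infty}$ and $q=(n+1)r^n$. Define
$$\Theta(x)=\begin{cases}e_0+(n+1)^{1/n}x,&q\le1,\\[2pt] te_0+x/r,\quad t=(n+1-q)/n,&q\ge1.\end{cases}$$
This is a piecewise smooth homeomorphism of $\overline Q$ onto the upper half of the boundary of $[-1,1]^{N+1}$. It sends $\partial Q$ to the wall.

\begin{lemma}\label{cone}
Let $n\ge1000$, $x\in\overline Q$ and $p=\Theta(x)$. For every $n$-vector $\xi$ in $\R^N$,
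$$\int_0^1s^n\,\|p\wedge d\Theta(\xi)\|_{sp}\,ds\le|\xi|.$$
Here $d\Theta$ is the differential of any smooth piece of $\Theta$ whose closed domain contains $x$.
\end{lemma}

\begin{proof}
Assume that $|\xi|=1$, and put $\alpha=\frac1{n+1}\,p\wedge d\Theta(\xi)$. We will find a non-decreasing function $u\ge0$ such that
\begin{equation}\label{key}
\|\alpha\|_{sp}^2\le1-u(s)+B(s)u(s),\qquad B(s)=9(n+1)s^{-2}\big(1-s+\tfrac1n\big)^{3/2}.
\end{equation}

In the first case of the definition of $\Theta$, write $p=e_0+p'$. Then $\alpha=e_0\wedge\xi+p'\wedge\xi$. Put $u=1-\|\xi\|_{sp'}^2$. By Lemma \ref{wedge}, $\|\alpha\|_{sp}^2\le1-u+(n+1)s^{-2}\Lambda(s)u$. Now \eqref{Lam} gives \eqref{key}.

In the second case we may assume that $x_1=r$. Write $p=te_0+e_1+p'$ and $\xi=e_1\wedge\xi'+\xi''$, where $p',\xi',\xi''$ involve only $e_2,\dots,e_N$. We have $r\,d\Theta(e_1)=-p'-qe_0$ and $r\,d\Theta(e_i)=e_i$ for $i\ge2$. Therefore
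$$\alpha=e_0\wedge e_1\wedge\xi'+\tfrac1q\,e_1\wedge(\xi''-p'\wedge\xi')+e_0\wedge\big(\tfrac tq\,\xi''+(1-\tfrac tq)\,p'\wedge\xi'\big)+\tfrac1q\,p'\wedge\xi''.$$
In what follows, norms without a subscript are taken at $sp'$ in the coordinates $2,\dots,N$. Put $u=1-\|\xi'\|^2$. Since $|\xi'|^2+|\xi''|^2=1$, Lemma \ref{wedge} gives
$$\|\xi''\|^2+\frac{s^2}n\|p'\wedge\xi'\|^2\le u,\qquad\|p'\wedge\xi''\|^2\le\frac{n+1}{s^2}\,u.$$
The first inequality implies that $\|a\xi''+a'p'\wedge\xi'\|^2\le(n+1)s^{-2}u$ whenever $|a|,|a'|\le1$.

The four summands of $\alpha$ are orthogonal. In $\|\alpha\|_{sp}^2$ they carry the additional weights $1$, $\Lambda(st)$, $\Lambda(s)$ and $\Lambda(s)\Lambda(st)$. Hence
$$\|\alpha\|_{sp}^2\le1-u+\frac{n+1}{s^2}\Big(\frac{\Lambda(st)}{q^2}+2\Lambda(s)\Big)u.$$
Finally, $1-st\le1-s+\frac{q-1}n\le q(1-s+\frac1n)$. Together with \eqref{Lam} this gives \eqref{key}.

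Let $\mathbb E$ denote the mean with respect to $(n+1)s^nds$ on $[0,1]$. With respect to $(n-1)s^{n-2}ds$, the function $1-s+\frac1n$ has mean $2/n$ and second moment at most $5/n^2$. By the Cauchy--Schwarz inequality,
$$\mathbb EB\le9\sqrt{10}\,\frac{(n+1)^2}{(n-1)\,n^{3/2}}<1\qquad\text{for }n\ge1000.$$
As $B$ decreases and $u$ does not, $\mathbb E(Bu)\le\mathbb EB\cdot\mathbb Eu\le\mathbb Eu$. So $\mathbb E\|\alpha\|_{sp}^2\le1$ by \eqref{key}. Hence $\mathbb E\|\alpha\|_{sp}\le1$, which is the assertion.
\end{proof}

\subsubsection{End of the proof.}
Let $\Pi:\R^N\to\overline Q$ be the nearest point projection. In setting (B) take
$$\Phi(y,s)=\Psi\big(s\,\Theta(\Pi y)\big)\ \text{ for }s<1,\qquad\Phi(y,1)=\infty.$$
Conditions (i) and (ii) are clear.

To check (iii), cover $\R^N$ by finitely many closed sets, on each of which $\Theta\circ\Pi$ agrees with a map that is smooth near that set. Two $C^1$-maps on $M$ have equal differentials at almost every point where they agree. So for almost every $x\in M$ all the pieces containing $x-c$ have the same differential along $M$. For large $j$ the point $x-c_j$ lies only in these pieces. This gives (iii).

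Since $\Pi$ is $1$-Lipschitz, Lemma \ref{cone} gives $F(f_c)\le2^{-n-1}\vol(M)<1$ for all $c$. By Proposition \ref{crit}, $M$ is $Q$-thin. \qed

\subsection{Closed surfaces.}
Fix $0<\epsilon<1$. Let $f:M^2\to\R^N$ be a $C^1$-map of area $A>0$, counted with multiplicity. Define numbers $w_{ij},r_i\ge0$ and $S$ by
$$w_{ij}^2=\int_M|df_i\wedge df_j|,\qquad r_i^2=\sum_jw_{ij}^2,\qquad S=\sum_{i<j}w_{ij}^2.$$
Then $S\ge A$. For $w_{ij}>0$ put $b_{ij}=w_{ij}r_j/(\sqrt8\,r_i)$. We have $4b_{ij}b_{ji}=w_{ij}^2/2$. By the Cauchy--Schwarz inequality, $\sum_jb_{ij}\le\frac12\sqrt S$ for each $i$.

The map $(f_i,f_j):M\to\R^2$ has degree zero mod $2$. So almost every point of its image is covered at least twice, and the image has area at most $w_{ij}^2/2$. For each pair $i<j$ with $w_{ij}>0$, apply Lemma \ref{convex} to $f(M)$, with $L=N^2/\epsilon$ and with the rectangle
$$\Omega=(1+\epsilon)\big([-b_{ij},b_{ij}]\times[-b_{ji},b_{ji}]\big)$$
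in the $(i,j)$-plane. Let $U$ be the sum of the resulting functions. As $\min\{2J,LJ^2\}\ge2J-1/L$, we get
$$\|\nabla U\|_{l^\infty}\le\tfrac{1+\epsilon}2\sqrt S,\qquad0\le\nabla^2U\le NL,\qquad\int\dv_P\nabla U\,d\mu_f\ge2S-\epsilon A.$$
For a small $t>0$ depending only on $N$ and $\epsilon$, the map $id-t\nabla U$ is $1$-Lipschitz, and $f'=(id-t\nabla U)\circ f$ has area $A'\le A-2t(1-\epsilon)S$. Since $S\ge A$, we obtain $\sqrt A-\sqrt{A'}\ge t(1-\epsilon)\sqrt S$. Consequently,
$$\sqrt{A'}\le(1-t(1-\epsilon))\sqrt A,\qquad\|f'-f\|_{l^\infty}\le\frac{1+\epsilon}{2(1-\epsilon)}\big(\sqrt A-\sqrt{A'}\big).$$

Start with the inclusion of $M$ and iterate, stopping if the area becomes zero. The maps converge uniformly. The limit moves points by at most $\frac{1+\epsilon}{2(1-\epsilon)}\sqrt{\vol(M)}$ in the $l^\infty$-norm. As in Lemma \ref{collapse}, its image has zero area, hence dimension at most $1$. An arbitrarily small further move takes it into a graph. Letting $\epsilon\to0$ completes the proof of Theorem \ref{closed}. \qed

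\smallskip
\noindent\textbf{Remark.} For an arbitrary $2$-dimensional polyhedron, the image of $(f_i,f_j)$ has area at most $w_{ij}^2$. The same proof then gives the constant $1/\sqrt2$.

\end{document}
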